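\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newenvironment{pf}{\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}
\newenvironment{rem}{\medskip\noindent{\bf Remark}\ }{\par\medskip}

\title{An elementary proof of spectral inclusion and spectral exactness
for Sturm-Liouville problems in Sims Cases II and III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brown and Marletta that interval
truncation, with inherited boundary conditions, is spectrally inclusive and
spectrally exact for a non-selfadjoint Sturm-Liouville problem in Sims
Case II or III. One application of Gronwall's inequality reduces both
assertions to Hurwitz's theorem. The proof needs no $m$-function, Green's
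function, compact operator or perturbation theory, and it assumes nothing
about the numerical range. We also show that multiplicities are preserved,
and derive the Brown-Marletta test for spectral inexactness from the maximum
principle.
\end{abstract}

\noindent {\sc AMS(MOS) Subject classifications:} 34L16, 34B20, 34B24, 65L15

\section{Introduction}

A singular Sturm-Liouville problem is commonly solved by cutting off the
singular end of the interval and treating the regular problem which remains.
One then wants to know that every point of the original spectrum is
approximated ({\em spectral inclusion}) and that no other point is
({\em spectral exactness}). Bailey, Everitt, Weidmann and Zettl \cite{BEWZ}
gave a general treatment of the selfadjoint case in 1993, and limit circle
endpoints were studied further by Kong, Kong, Wu and Zettl \cite{KKWZ}.

For complex coefficients, Weyl's alternative gives way to the three cases of
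Sims \cite{Sims}, extended by Brown, McCormack, Evans and Plum \cite{BMEP}.
The main theorem of Brown and Marletta \cite[Theorem 4.7]{BM} states that
inclusion and exactness both hold in Cases II and III if the boundary
condition at the cut is inherited from the singular problem. They prove the
two halves separately. Inclusion comes from convergence of $m$-functions and
the argument principle. Exactness comes from convergence of Green's
functions in the Hilbert-Schmidt norm and upper semicontinuity of the
spectrum. Both halves rest on the theory in \cite{BMEP}, which continues $m$
meromorphically, identifies its poles with the eigenvalues and constructs
the resolvent.

The $m$-functions can be avoided by proving that the resolvents are compact
and converge in norm, and then quoting an abstract theorem on spectral
convergence, such as that of Newburgh \cite{Newburgh} or of B\"ogli
\cite[Theorem 2.6]{Boegli}. The Green's functions are still needed on this
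route, and the rest of the work passes to the spectral theory of compact
operators and the convergence of Riesz projections.

Can one do without both theories? We show that one can. The spectrum of each
problem, truncated or not, is the set of zeros of a single Wronskian, and
this Wronskian converges locally uniformly in the spectral parameter as the
cut recedes. Both facts follow from the same estimate. The whole proof is in
Section \ref{sec:main}, and it quotes only the three textbook results listed
at the end of Section \ref{sec:review}. Sections \ref{sec:further} and
\ref{sec:examples} contain supplements and examples.

The theorem belongs to Brown and Marletta, and the ingredients of our proof
are classical. Lemma \ref{lem:est} is a quantitative form of Weyl's argument
that the limit circle property is independent of the spectral parameter
\cite{Weyl}, \cite[Chapter 9]{CL}. Taking Wronskians with two fixed
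solutions as the unknowns is a standard way to treat a limit circle
endpoint: see Fulton \cite{Fulton} and Zettl \cite{Zettl}. Characteristic
functions are a familiar tool for selfadjoint problems; for recent work,
including applications to truncation, see Fucci, Piorkowski and Stanfill
\cite{FPS}. Our function $F_b$ is the denominator of the formula for $m$ in
\cite[eqn.~(3.4)]{BMEP}, which is also used in \cite{BM}. What we add is
the observation that this denominator, on its own, proves the whole theorem.

\section{A review of the problem}\label{sec:review}

Let $-\infty<a<b\le\infty$ and
\[ \cM y=\frac1w\left[-(py')'+qy\right]\quad\mbox{on }[a,b), \]
where $p$ and $q$ are complex-valued, $w>0$ and $p\ne0$ almost everywhere,
and $w,1/p,q\in L^1_{loc}[a,b)$. The expression acts on functions $y$ for
which $y$ and $py'$ are locally absolutely continuous. We write $\|\cdot\|$
for the norm of $L^2_w[a,b)$ and $[y,z]=y\,(pz')-(py')\,z$ for the
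Wronskian. For a fixed $\alpha\in\Cc$, let $\phi_\lambda$ and
$\theta_\lambda$ be the solutions of $\cM y=\lambda y$ with
\[ \phi_\lambda(a)=\sin\alpha,\quad p\phi_\lambda'(a)=-\cos\alpha,\qquad
   \theta_\lambda(a)=\cos\alpha,\quad p\theta_\lambda'(a)=\sin\alpha . \]
Fix $\lambda',m_0\in\Cc$ and put $u=\phi_{\lambda'}$ and
$v=\theta_{\lambda'}+m_0\phi_{\lambda'}$, so that $[u,v]=1$. Our only
hypothesis is
\begin{equation} u,v\in L^2_w[a,b). \tag{H}\end{equation}
In \cite{BM} the data $p,q,\alpha,\lambda'$ are subject to half-plane
conditions, $m_0$ is the value $m(\lambda')$ of a Titchmarsh-Weyl function,
and $v$ is called $\psi(\cdot,\lambda')$. There (H) is part of the definition
of Sims Cases II and III, so the setting of \cite{BM} is contained in ours.

For $c\in(a,b]$ let $T_c$ be the operator $y\mapsto\cM y$ in $L^2_w[a,c)$
whose domain consists of the $y$ with $y,\cM y\in L^2_w[a,c)$ and
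\[ [y,u](a)=0,\qquad [y,v](c):=\lim_{x\nearrow c}[y,v](x)=0. \]
The condition at $a$ is $y(a)\cos\alpha+py'(a)\sin\alpha=0$. When $c<b$ the
condition at $c$ is an ordinary regular one. Given $b_n\nearrow b$, the
operators of \cite[Lemma 3.2 and Theorem 4.7]{BM} are
\[ M=T_b,\qquad M_n=T_{b_n}. \]

Replacing $q$ by $q-\lambda'w$ translates all the spectra by the same amount,
so {\em we take $\lambda'=0$}. Then $\cM u=\cM v=0$, and differentiation gives
\begin{equation}\label{eq:green}
 [y,u]'=w\,u\,\cM y,\qquad [y,v]'=w\,v\,\cM y .
\end{equation}
In particular the limit $[y,v](c)$ exists whenever $\cM y\in L^2_w[a,c)$.
Expanding the Wronskians and using $[u,v]=1$ gives
\begin{equation}\label{eq:expand}
 y=[y,v]\,u-[y,u]\,v .
\end{equation}

We shall use the following standard results. The first two are in
\cite[Chapters 1 and 2]{Zettl} and the third is \cite[VII.2.5]{Conway}.
\begin{itemize}
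\item {\em Initial value problems.} If $wf\in L^1_{loc}[a,b)$, then
 $(\cM-\lambda)y=f$ has exactly one solution with given $y(a)$ and $py'(a)$.
 For each $x<b$, the values $\phi_\lambda(x)$, $p\phi_\lambda'(x)$,
 $\theta_\lambda(x)$, $p\theta_\lambda'(x)$ are entire in $\lambda$.
\item {\em Gronwall's inequality.} If $E\ge0$ is continuous, $k\ge0$ is
 locally integrable and $E(x)\le C+\int_a^xkE$ on $[a,b)$, then
 $E(x)\le C\exp\int_a^xk$.
\item {\em Hurwitz's theorem.} If entire functions $G_n$ converge locally
 uniformly to $G$, and $G$ has no zero on the boundary of a disc, then for
 all large $n$ the functions $G_n$ and $G$ have the same number of zeros in
 the disc, counted by order.
\end{itemize}

\section{Spectral inclusion and spectral exactness}\label{sec:main}

We first prove an estimate for solutions of the differential equation. We
use it once to identify the spectra and once to pass to the limit. Put
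$\rho=|u|+|v|$, which lies in $L^2_w[a,b)$ by (H).

\begin{lemma}\label{lem:est}
Let $(\cM-\lambda)y=f$ with $\lambda\in\Cc$ and $f\in L^2_w[a,b)$, and put
$E=|[y,u]|+|[y,v]|$. Then
\[ \|y\|\le C_\lambda\bigl(E(a)+\|\rho\|\,\|f\|\bigr),\qquad
   \mbox{where }\ C_\lambda=\|\rho\|\exp\bigl(|\lambda|\,\|\rho\|^2\bigr). \]
\end{lemma}
\begin{pf}
By (\ref{eq:expand}) we have $|y|\le\rho E$, so
$|\cM y|\le|f|+|\lambda|\rho E$. Integrating (\ref{eq:green}),
\[ E(x)\le E(a)+\int_a^xw\rho\,|\cM y|
   \le E(a)+\|\rho\|\,\|f\|+|\lambda|\int_a^xw\rho^2E . \]
Gronwall's inequality gives
$E\le(E(a)+\|\rho\|\,\|f\|)\exp(|\lambda|\,\|\rho\|^2)$ on $[a,b)$. Now use
$|y|\le\rho E$ again.
\end{pf}

Since $\phi_\lambda$ has the same initial values as $u$, we have
$[\phi_\lambda,u](a)=0$ and $[\phi_\lambda,v](a)=1$. Hence
$\|\phi_\lambda\|\le C_\lambda$, and by (\ref{eq:green}) we may define, for
every $c\in(a,b]$,
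\begin{equation}\label{eq:F}
 F_c(\lambda):=[\phi_\lambda,v](c)=1+\lambda\int_a^c\phi_\lambda\,v\,w .
\end{equation}

\begin{lemma}\label{lem:spec}
For every $c\in(a,b]$, the spectrum of $T_c$ is the set of zeros of $F_c$.
\end{lemma}
\begin{pf}
If $F_c(\lambda)=0$, then $\phi_\lambda$ is an eigenfunction. Suppose that
$F_c(\lambda)\ne0$. Extend $f\in L^2_w[a,c)$ by zero, and let $z$ solve
$(\cM-\lambda)z=f$ with $z(a)=pz'(a)=0$. The solutions of
$(\cM-\lambda)y=f$ which satisfy the condition at $a$ are
$y=z+t\phi_\lambda$, $t\in\Cc$. By Lemma \ref{lem:est} they all lie in
$L^2_w$, and hence so does $\cM y$. Exactly one of them satisfies the
condition at $c$, namely that with
\[ t=-\frac{[z,v](c)}{F_c(\lambda)}
    =-\frac1{F_c(\lambda)}\int_a^c(\lambda z+f)\,v\,w . \]
Thus $T_c-\lambda$ is bijective. Its inverse $f\mapsto z+t\phi_\lambda$ is
bounded, because $\|z\|\le C_\lambda\|\rho\|\,\|f\|$.
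\end{pf}

\begin{theorem}\label{thm:main}
(Spectral inclusion and spectral exactness) \ Suppose that {\em (H)} holds,
as it does in Sims Cases II and III.
\begin{description}
\item[(a)] Every $\mu\in\sigma(M)$ is the limit of a sequence of points
 $\lambda^{(n)}\in\sigma(M_n)$.
\item[(b)] If $\lambda^{(n)}\in\sigma(M_n)$ and $\lambda^{(n)}\to\mu$, even
 along a subsequence, then $\mu\in\sigma(M)$.
\end{description}
\end{theorem}
As in \cite{BM}, the sequence in (a) is constructed for all sufficiently
large $n$.
\medskip

\begin{pf}
By (\ref{eq:F}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:tail}
 |F_b(\lambda)-F_{b_n}(\lambda)|\le|\lambda|\,C_\lambda\,\epsilon_n,\qquad
 \epsilon_n:=\Bigl(\int_{b_n}^b|v|^2w\Bigr)^{1/2}\to0 .
\end{equation}
So the entire functions $F_{b_n}$ converge locally uniformly to $F_b$. Hence
$F_b$ is entire, and its zeros are isolated because $F_b(0)=1$. Let
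$\mu\in\Cc$, and let $\Delta$ be any closed disc centred at $\mu$ which
contains no zero of $F_b$ except possibly $\mu$. By Hurwitz's theorem and
Lemma \ref{lem:spec}, for all large $n$,
\[ \Delta\cap\sigma(M_n)\ne\emptyset\quad\mbox{if and only if}\quad
   \mu\in\sigma(M). \]
This gives (b) at once. Since $\Delta$ may be arbitrarily small, it also
gives (a), with $\lambda^{(n)}$ a point of $\sigma(M_n)$ nearest to $\mu$.
\end{pf}

\begin{rem}
The theorem remains true if the condition at $b_n$ is $[y,v+t_nu](b_n)=0$
with $t_n\to0$. Indeed Lemma \ref{lem:spec} applies with $v+t_nu$ in place of
$v$, and this adds to $F_{b_n}$ a term of modulus at most
$|t_n|\,|\lambda|\,C_\lambda\|u\|$. In the notation of \cite{BM} we have
$t_n=m_n(\lambda')-m(\lambda')$, so this covers every sequence of truncations
whose $m$-functions converge to $m$ at the point $\lambda'$.
\end{rem}

\section{Multiplicities and the test for spectral inexactness}
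\label{sec:further}

In this section we treat two further assertions of \cite{BM}: the count of
multiplicities made in the proof of its Theorem 3.5, and its test for
spurious eigenvalues. Neither was used above.

\subsection{Multiplicities}

The algebraic multiplicity of an eigenvalue $\mu$ of $T_c$ is the dimension
of $\bigcup_k\ker(T_c-\mu)^k$. We compute it by the usual Jordan chain
argument; compare \cite[Theorem 4.7]{BMEP}.

\begin{theorem}\label{thm:mult}
Suppose that {\em (H)} holds, and let $\mu$ be an eigenvalue of $M$ of
algebraic multiplicity $\nu$. For every sufficiently small disc centred at
$\mu$ and all large $n$, the eigenvalues of $M_n$ in the disc have total
algebraic multiplicity $\nu$. They lie within $O(\epsilon_n^{1/\nu})$ of
$\mu$.
\end{theorem}
\begin{pf}
We claim that, for any $c\in(a,b]$, a zero $\mu$ of $F_c$ of order $s$ is an
eigenvalue of $T_c$ of algebraic multiplicity $s$. Let $Vf$ be the solution
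of $(\cM-\mu)z=f$ with zero initial values. By Lemma \ref{lem:est}, $V$ is
bounded on $L^2_w[a,b)$. Put $y_j=V^j\phi_\mu$. By uniqueness,
$\phi_\lambda=\phi_\mu+(\lambda-\mu)V\phi_\lambda$, so
$\phi_\lambda=\sum_j(\lambda-\mu)^jy_j$ in $L^2_w$ for $\lambda$ near $\mu$.
Substituting in (\ref{eq:F}), and using (\ref{eq:green}) with
$\cM y_j=\mu y_j+y_{j-1}$ for $j\ge1$, we obtain
\[ F_c(\lambda)=\sum_{j\ge0}[y_j,v](c)\,(\lambda-\mu)^j . \]
Thus $y_0,\dots,y_{s-1}$ form a Jordan chain of $T_c$, while
$[y_s,v](c)\ne0$. If $y\in D(T_c)$ and $(T_c-\mu)y=\sum_{j<s}t_jy_j$, then
$y=ty_0+\sum_{j<s}t_jy_{j+1}$ for some $t$, and the condition at $c$ forces
$t_{s-1}=0$. By induction on $k$, every $\ker(T_c-\mu)^k$ therefore lies in
the span of the chain. This proves the claim.

The count of eigenvalues now follows from Hurwitz's theorem. In a small disc
about $\mu$ we have $|F_b(\lambda)|\ge\delta|\lambda-\mu|^\nu$ with
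$\delta>0$, while (\ref{eq:tail}) gives $F_b(\lambda)=O(\epsilon_n)$ at the
zeros of $F_{b_n}$ in that disc. This gives the last assertion.
\end{pf}

\subsection{The test for spectral inexactness}

We now drop (H), so that Case I is allowed, and give $M_n$ any condition
$B_ny:=y(b_n)\cos\beta_n+py'(b_n)\sin\beta_n=0$ at $b_n$. Let $L_n$ be
obtained from $M_n$ by changing the condition at $a$ to
$y(a)\sin\alpha-py'(a)\cos\alpha=0$. The eigenvalues of $M_n$ and $L_n$ are
the zeros of the entire functions $B_n\phi_\lambda$ and $B_n\theta_\lambda$
respectively. These have no common zero, since
$[\phi_\lambda,\theta_\lambda]=1$. Hence the Titchmarsh-Weyl function
$\ell_n(\lambda)=B_n\phi_\lambda/B_n\theta_\lambda$ of $L_n$ vanishes at the
eigenvalues of $M_n$ and is analytic away from those of $L_n$.

The test in \cite[Theorem 3.1]{BM} concerns a point $\mu\notin\sigma(M)$.
That hypothesis is used there in the form that the Titchmarsh-Weyl function
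$m$ of $M$ is analytic at $\mu$, and we state it in this form.

\begin{theorem} (Test for spectral inexactness) \
Let $m$ be analytic at $\mu$, and suppose that $\ell_n\to-1/m$ uniformly on
each sufficiently small circle centred at $\mu$. Then either some
neighbourhood of $\mu$ is free of eigenvalues of $M_n$ for all large $n$, or
there is a subsequence along which eigenvalues of $M_n$ and eigenvalues of
$L_n$ both converge to $\mu$.
\end{theorem}
\begin{pf}
Let $\Delta$ be a small closed disc centred at $\mu$. For large $n$ we have
$|1+m\ell_n|<1$ on its boundary. If $L_n$ has no eigenvalue in $\Delta$, the
maximum principle extends this inequality to all of $\Delta$, so $\ell_n$ has
no zero there. Thus, for large $n$, if $\Delta$ contains an eigenvalue of
$M_n$ then it contains one of $L_n$. When the first alternative fails, apply
this to a sequence of discs shrinking to $\mu$.
\end{pf}

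\section{Examples}\label{sec:examples}

We close with two problems whose characteristic functions can be written
down. In both, $\alpha=0$ and $\lambda'=0$.

\begin{description}
\item[Example 1] Consider
\[ -y''+\kappa^2y=\lambda e^{-\gamma x}y,\qquad x\in[0,\infty),\quad
   0<2\,\mathrm{Re}\,\kappa<\gamma . \]
For $\gamma=3\,\mathrm{Re}\,\kappa$ this is the Case II equation of
\cite[Example 1]{BM}. Take $u=-\kappa^{-1}\sinh\kappa x$ and
$v=e^{-\kappa x}$, so that the inherited condition is
$y'(b_n)+\kappa y(b_n)=0$. With $\tau=2\kappa/\gamma$, the solution
\[ \chi(x)=e^{-\kappa x}\sum_{k\ge0}
   \frac{(-\lambda\gamma^{-2}e^{-\gamma x})^k}{k!\,(\tau+1)\cdots(\tau+k)} \]
satisfies $[v,\chi]\to0$ and $[u,\chi]\to1$ at infinity. The identity
$[\phi_\lambda,\chi]=[\phi_\lambda,v][u,\chi]-[\phi_\lambda,u][v,\chi]$ then
gives $F_\infty(\lambda)=[\phi_\lambda,\chi](0)=\chi(0)$. By Theorem
\ref{thm:main}, the limits of eigenvalues of the $M_n$ are precisely the
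numbers $\gamma^2j^2/4$, where $j\ne0$ is a zero of the Bessel function
$J_\tau$.

\item[Example 2] Consider $-y''=\lambda x^{-4}y$ on $[1,\infty)$, with
$u=1-x$ and $v=1+m_0u$. For non-real $m_0$ the problem is non-selfadjoint.
Writing $\lambda=k^2$, we have $\phi_\lambda(x)=-k^{-1}x\sin(k-k/x)$ and
\[ F_c(\lambda)=(1+m_0)\frac{\sin(k-k/c)}{k}
   +\Bigl(\frac{1+m_0}{c}-m_0\Bigr)\cos(k-k/c), \]
which tends to $F_\infty(\lambda)=(1+m_0)k^{-1}\sin k-m_0\cos k$. If the
inherited condition is replaced by $y(c)=0$, the eigenvalues tend instead to
$(j\pi)^2$, $j=1,2,\dots$. For $m_0\ne0$ none of these is a zero of
$F_\infty$. So the boundary conditions in Theorem \ref{thm:main} cannot be
chosen freely.
\end{description}

\begin{thebibliography}{99}
\bibitem{BEWZ} P.B. Bailey, W.N. Everitt, J. Weidmann and A. Zettl, Regular
approximations of singular Sturm-Liouville problems. {\em Results Math.}
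{\bf 23} (1993), 3--22.

\bibitem{Boegli} S. B\"ogli, Convergence of sequences of linear operators and
their spectra. {\em Integral Equations Operator Theory} {\bf 88} (2017),
559--599; arXiv:1604.07732.

\bibitem{BM} B.M. Brown and M. Marletta, Spectral inclusion and spectral
exactness for singular non-self-adjoint Sturm-Liouville problems.
{\em Proc. R. Soc. Lond. A} {\bf 457} (2001), 117--139. Theorem numbers refer
to arXiv:math/0006218.

\bibitem{BMEP} B.M. Brown, D.K.R. McCormack, W.D. Evans and M. Plum, On the
spectrum of second-order differential operators with complex coefficients.
{\em Proc. R. Soc. Lond. A} {\bf 455} (1999), 1235--1257;
arXiv:math/9712247.

\bibitem{CL} E.A. Coddington and N. Levinson, {\em Theory of Ordinary
Differential Equations}. McGraw-Hill, 1955.

\bibitem{Conway} J.B. Conway, {\em Functions of One Complex Variable I},
2nd edition. Springer, 1978.

\bibitem{FPS} G. Fucci, M. Piorkowski and J. Stanfill, Complex analytic
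theory of Sturm-Liouville operators with Schatten $p$-class resolvents.
arXiv:2604.10115 (2026).

\bibitem{Fulton} C.T. Fulton, Parametrizations of Titchmarsh's
$m(\lambda)$-functions in the limit circle case. {\em Trans. Amer. Math.
Soc.} {\bf 229} (1977), 51--63.

\bibitem{KKWZ} L. Kong, Q. Kong, H. Wu and A. Zettl, Regular approximations
of singular Sturm-Liouville problems with limit-circle endpoints.
{\em Results Math.} {\bf 45} (2004), 274--292.

\bibitem{Newburgh} J.D. Newburgh, The variation of spectra. {\em Duke Math.
J.} {\bf 18} (1951), 165--176.

\bibitem{Sims} A.R. Sims, Secondary conditions for linear differential
operators of the second order. {\em J. Math. Mech.} {\bf 6} (1957), 247--285.

\bibitem{Weyl} H. Weyl, \"Uber gew\"ohnliche Differentialgleichungen mit
Singularit\"aten und die zugeh\"origen Entwicklungen willk\"urlicher
Funktionen. {\em Math. Ann.} {\bf 68} (1910), 220--269.

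\bibitem{Zettl} A. Zettl, {\em Sturm-Liouville Theory}. Mathematical Surveys
and Monographs 121, American Mathematical Society, 2005.
\end{thebibliography}

\end{document}
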